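\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the moderate deviation principle for the WASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhao's moderate deviation principle for the density fluctuation field of the stationary weakly asymmetric simple exclusion process on $\Z^d$. One summation by parts along lattice lines controls the nonlinear term in every dimension, and no perturbed dynamics is needed. The proof covers all asymmetry exponents $\beta>1/2$ and reaches down to the central limit scale. It also yields the corresponding principle for additive functionals in one dimension.
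\end{abstract}

\maketitle

\section{Introduction}

In an exclusion process, particles move as random walks on a lattice, and jumps onto occupied sites are suppressed. The law of large numbers, the fluctuations and the large deviations of its density are classical subjects, see \cite{KL,KOV}. Moderate deviations describe the scales between the last two. They were obtained by Gao and Quastel \cite{GQ} for the symmetric process, and later for a slow bond \cite{XZslow}, a reaction diffusion model \cite{Zrd} and the facilitated exclusion process \cite{Zfep}.

This article concerns the weakly asymmetric simple exclusion process (WASEP) on $\Z^d$, with a drift of order $n^{-\beta}$ and time sped up by $n^2$. Zhao \cite{Z} proved a moderate deviation principle (MDP) for its stationary density fluctuation field. In that proof the quadratic part of the current is removed by block averages on a mesoscopic scale, tuned to the dimension, using the flow lemma of \cite{JM}. The lower bound requires the hydrodynamic limit of a perturbed WASEP, a representation of the paths of finite cost, and their approximation by smooth paths. We prove the same MDP without these steps and under weaker hypotheses, see Theorem \ref{thm:main}.

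The proof rests on two observations. First, a geometrically weighted sum along a lattice line splits the quadratic term exactly into two pieces, see \eqref{split}. Both pieces are controlled by the same sum of squares, and Jensen's inequality suffices to estimate that sum. Second, this gives the limit of the logarithmic Laplace functional of the field. The limit is a quadratic form whose Legendre transform is, by definition, the rate function. Given exponential tightness, the lower bound then follows from the G\"artner--Ellis theorem in $\R^k$.

The estimate of the quadratic term is an exponential version of a variance bound that follows from the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}; see \cite{GJS,JMF} for proofs of that principle by algebraic decompositions. Its closest predecessor is the main lemma of Jara and Menezes \cite{JM}. From them we take the idea of integrating by parts against a weighted sum of occupation variables and then using that this sum is sub-Gaussian. The exponential martingale is the one in \cite{GQ,Z}. The passage from Laplace functionals to deviation bounds is a direct form of the Dawson--G\"artner and inverse contraction arguments \cite[Sections 4.2 and 4.6]{DZ}.

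Zhao applied the MDP to additive functionals in one dimension, and we recover this application in Theorem \ref{thm:occ}. As in \cite{GJadd,Z}, the functional is compared with the density field. To identify its rate function we compare with the Gaussian limit, as suggested by Xue and Zhao \cite{XZ}.

Section \ref{sec:model} contains the definitions and statements. The upper and lower bounds of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:occ} treats the application.

\section{Model and results}\label{sec:model}

Fix $d\ge1$, $\alpha\ge0$, $\beta>0$, $\rho\in(0,1)$ and $T>0$. Let $e_1,\dots,e_d$ be the unit coordinate vectors. For $\eta\in\{0,1\}^{\Z^d}$, let $\eta^{x,y}$ be $\eta$ with the values at $x$ and $y$ exchanged. The WASEP is the Markov process $\eta(t)$ whose generator acts on local functions by
\[
L_nf(\eta)=\sum_{x\in\Z^d}\sum_{i=1}^d c_{x,i}(\eta)\big[f(\eta^{x,x+e_i})-f(\eta)\big],\qquad
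c_{x,i}=\frac{n^2}{2d}\big(1+2\alpha n^{-\beta}\eta_x(1-\eta_{x+e_i})\big).
\]
The Bernoulli product measure $\nu_\rho$ is invariant, and local functions form a core for $L_n$ in $L^2(\nu_\rho)$, see \cite{Lig}. We start the process from $\nu_\rho$ and write $\P$ and $\E$ for its law and expectation, omitting $n$. Expectation under $\nu_\rho$ is denoted by $E_\rho$. Put $\bar\eta_x=\eta_x-\rho$ and $\chi=\rho(1-\rho)$.

\subsection{Density fluctuation fields}
Let $\mc S$ be the Schwartz space on $\R^d$. With $v_n=\alpha(1-2\rho)n^{2-\beta}/d$ and $m=(1,\dots,1)$, define
\[
\la\mu^n_t,H\ra=\frac1{a_n}\sum_{x\in\Z^d}\bar\eta_x(t)\,H\Big(\frac{x-v_ntm}{n}\Big),\qquad H\in\mc S.
\]

\begin{assumption}\label{ass}
We have $\beta>1/2$ and $n^{d/2}\ll a_n\ll n^d\wedge n^{d+\beta-1}$.
\end{assumption}

We give $\mc S'$ the strong topology. The path space $\mc D([0,T],\mc S')$ carries the topology generated by the Skorokhod pseudometrics of the continuous seminorms on $\mc S'$. The result below then holds for every coarser topology as well. Let $\mc C_c^{1,\infty}$ consist of the elements of $\mc C^1([0,T],\mc S)$ with compact support in $[0,T]\times\R^d$. Set
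\[
l(\mu,H)=\la\mu_T,H_T\ra-\la\mu_0,H_0\ra-\int_0^T\big\la\mu_s,(\partial_s+\tfrac1{2d}\Delta)H_s\big\ra\,ds,
\]
and define the rate function
\[
\mc Q(\mu)=\sup_{\phi\in\mc C_c^\infty(\R^d)}\Big\{\la\mu_0,\phi\ra-\frac\chi2\|\phi\|_{L^2}^2\Big\}
+\sup_{H\in\mc C_c^{1,\infty}}\Big\{l(\mu,H)-\frac{\chi}{2d}\int_0^T\|\nabla H_s\|_{L^2}^2\,ds\Big\}.
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. If $F$ is closed and $O$ is open in $\mc D([0,T],\mc S')$, then
\begin{align}
\limsup_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in F)&\le-\inf_F\mc Q,\label{upper}\\
\liminf_{n\to\infty}\frac{n^d}{a_n^2}\log\P(\mu^n\in O)&\ge-\inf_O\mc Q.\label{lower}
\end{align}
\end{theorem}

This contains \cite[Theorem 2.1]{Z}. Besides Assumption \ref{ass}, that theorem requires $a_n\gg n^{d/2}\sqrt{\log n}$ and the following:
\begin{itemize}
\item $\beta>2/3$ and $a_n\gg n^{1-\beta/2}$, if $d=1$;
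\item $a_n\gg n^{2-\beta}(\log n)^{p}$ for some $p>1$, if $d=2$;
\item $a_n\gg n^{d-\beta}$, if $d\ge3$.
\end{itemize}

\subsection{Additive functionals}
Let $d=1$. For a local function $f$, put $\tilde f(\rho)=E_\rho[f]$ and
\[
\Gamma^n_t(f)=\frac n{a_n}\int_0^t\{f(\eta(s))-\tilde f(\rho)\}\,ds.
\]
Let $B^{3/4}$ be the standard fractional Brownian motion with Hurst parameter $3/4$. Let $I_{\rm path}$ be half its squared Cameron--Martin norm. By Schilder's theorem for Gaussian measures \cite[Section 3.4]{DS}, this is the large deviation rate function of $b^{-1/2}B^{3/4}$ in $\mc C([0,T],\R)$, with speed $b\to\infty$. Put $\sigma^2=4\sqrt2\,\chi/(3\sqrt\pi)$. The next statement contains \cite[Theorem 2.2]{Z}.

\begin{theorem}\label{thm:occ}
Let $d=1$, let Assumption \ref{ass} hold, and suppose that $\beta>1$ or $\rho=1/2$. If $\tilde f'(\rho)\neq0$, then $\Gamma^n(f)$ satisfies the MDP in $\mc C([0,T],\R)$ with speed $a_n^2/n$ and rate function $I_{\rm path}/(\sigma\tilde f'(\rho))^2$.
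\end{theorem}

\section{Proof of Theorem \ref{thm:main}: upper bound}\label{sec:upper}

Put $\theta_n=a_n/n^d$ and $b_n=a_n^2/n^d=\theta_n^2n^d$. Assumption \ref{ass} says that
\begin{equation}\label{scales}
b_n\to\infty,\qquad\theta_n\to0,\qquad\theta_nn^{1-\beta}\to0,\qquad n^{1-2\beta}\to0.
\end{equation}
Positive constants $C,c$ depend only on $d,\alpha,\rho,T$ and may change from line to line. At time $s$ we write $u_x=(x-v_nsm)/n$. Inside a time integral, $\eta$ stands for $\eta(s)$.

\subsection{Exponential moments of time integrals}
For a continuous function $G$ on $[0,T]\times\R^d$, let $[G]=\sup_{s,u}(1+|u|)^{d+1}|G_s(u)|$. If $[G]<\infty$, define
\[
A_s(G)=\sum_x\bar\eta_x\,G_s(u_x),\qquad Q^i_s(G)=\sum_x\bar\eta_x\bar\eta_{x+e_i}\,G_s(u_x).
\]
For every lattice line $\ell=y+\Z e_i$, we have
\begin{equation}\label{sums}
\sum_{x\in\Z^d}G_s(u_x)^2\le Cn^d[G]^2,\qquad\sum_{x\in\ell}G_s(u_x)^2\le Cn[G]^2.
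\end{equation}
The main estimate says that the quadratic field gains a factor $1/n$ over the linear one.

\begin{proposition}\label{prop:key}
For every interval $J\subset[0,T]$ of length $\tau>0$,
\begin{align}
\log\E\exp\int_JA_s(G)\,ds&\le C\tau n^d[G]^2,\label{linear}\\
\log\E\exp\int_JQ^i_s(G)\,ds&\le C\tau n^{d-1}[G]^2\qquad\text{if }\tau[G]^2\le c.\label{quadratic}
\end{align}
\end{proposition}

We prepare the proof with two elementary bounds and a lemma. By Jensen's inequality and stationarity, every bounded $V_s(\eta)$ satisfies
\begin{equation}\label{jensen}
\E\exp\int_JV_s\,ds\le\sup_{s\in J}E_\rho\big[e^{\tau V_s}\big].
\end{equation}
Next, recall Hoeffding's inequality $E_\rho[e^{\lambda\bar\eta_x}]\le e^{\lambda^2/8}$. Let $h=\sum_xp_x\bar\eta_x$ have summable deterministic coefficients with $\omega=\sum_xp_x^2>0$. If $Z$ is an independent standard normal variable and $0\le\lambda\le1$, then
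\begin{equation}\label{square}
E_\rho\big[e^{\lambda h^2/\omega}\big]=E\big[e^{\sqrt{2\lambda/\omega}\,Zh}\big]\le E\big[e^{\lambda Z^2/4}\big]=(1-\lambda/2)^{-1/2}\le e^\lambda.
\end{equation}
The lemma is the usual combination of the Feynman--Kac formula with integration by parts, cf.\ \cite{KL,JM}.

\begin{lemma}\label{lem:fk}
Let $e\in\{e_1,\dots,e_d\}$. Let $k_x(s,\eta)$, $x\in\Z^d$, be continuous functions with $\sum_x\|k_x\|_\infty<\infty$, such that $k_x$ does not depend on $\eta_x,\eta_{x+e}$. Then
\[
\E\exp\int_J\sum_x\Big\{k_x(\eta_x-\eta_{x+e})-\frac d{n^2}k_x^2\Big\}\,ds\le1.
\]
\end{lemma}

\begin{proof}
Call the integrand $V_s$. For local $f$, write $f^x(\eta)=f(\eta^{x,x+e})$. The function $k_x(\eta_x-\eta_{x+e})ff^x$ changes sign under $\eta\mapsto\eta^{x,x+e}$, so it has mean zero. Hence
\[
E_\rho[k_x(\eta_x-\eta_{x+e})f^2]=E_\rho[k_x(\eta_x-\eta_{x+e})f(f-f^x)]
\le\frac d{n^2}E_\rho[k_x^2f^2]+\frac{n^2}{4d}E_\rho[(f-f^x)^2].
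\]
Since $\nu_\rho$ is invariant and $c_{x,i}\ge n^2/(2d)$,
\[
-E_\rho[fL_nf]=\tfrac12E_\rho[L_n(f^2)-2fL_nf]\ge\frac{n^2}{4d}\sum_xE_\rho[(f-f^x)^2].
\]
Thus $E_\rho[f(L_n+V_s)f]\le0$ on a core, and for each fixed $s$ the semigroup generated by $L_n+V_s$ contracts $L^2(\nu_\rho)$. Partition $J$ into intervals of lengths $\tau_j$, and freeze $V$ at a time $s_j$ in each. By the Feynman--Kac formula, the expectation in the lemma becomes $E_\rho[\prod_je^{\tau_j(L_n+V_{s_j})}1]\le1$. As $V$ is uniformly continuous, we may let the mesh tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The bound \eqref{linear} follows from \eqref{jensen}, Hoeffding's inequality and \eqref{sums}.

For \eqref{quadratic}, write $e=e_i$, $g_x=G_s(u_x)$ and $r=1-1/n$, and define
\[
h_x=\sum_{j\ge1}r^{j-1}g_{x-je}\,\bar\eta_{x-je},\qquad W_s=\frac1{n^2}\sum_xh_x^2.
\]
Then $\sum_x\|h_x\|_\infty<\infty$, and $h_x$ depends only on the sites preceding $x$ on the line $x+\Z e$. Since $g_x\bar\eta_x=h_{x+e}-rh_x$, summation by parts gives
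\begin{equation}\label{split}
Q^i_s(G)=\sum_xh_x(\bar\eta_x-r\bar\eta_{x+e})
=r\sum_xh_x(\eta_x-\eta_{x+e})+\frac1n\sum_xh_x\bar\eta_x=:U_s+U'_s.
\end{equation}

Both pieces are controlled by $W_s$. For the first, Lemma \ref{lem:fk} with $k_x=3rh_x$ gives
\[
\E\exp\int_J(3U_s-9dW_s)\,ds\le1.
\]
For the second, we have $E_\rho\exp\sum_x(\lambda h_x\bar\eta_x-\lambda^2h_x^2/8)\le1$ for all $\lambda\in\R$. Indeed, for a finite sum, integrate out the variables $\eta_x$ in decreasing order of $x\cdot e$ and use Hoeffding's inequality each time. The full sum is a uniform limit of finite ones. Taking $\lambda=3\tau/n$ and using \eqref{jensen}, we get
\[
\E\exp\int_J(3U'_s-9TW_s)\,ds\le1.
\]
Put $C_0=9(d+T)$. H\"older's inequality with three factors and \eqref{jensen} now yield
\begin{equation}\label{reduce}
\log\E\exp\int_JQ^i_s(G)\,ds\le\frac13\sup_{s\in J}\log E_\rho\big[e^{C_0\tau W_s}\big].
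\end{equation}

To estimate $W_s$, let $\omega_x=\sum_{j\ge1}r^{2(j-1)}g_{x-je}^2$. For a line $\ell$ parallel to $e$, set
\[
\lambda_\ell=\frac{C_0\tau}{n^2}\sum_{x\in\ell}\omega_x
=\frac{C_0\tau}{n^2(1-r^2)}\sum_{x\in\ell}g_x^2\le\frac{C_0\tau}n\sum_{x\in\ell}g_x^2.
\]
By \eqref{sums}, $\lambda_\ell\le1$ when $\tau[G]^2\le c$. The contribution of $\ell$ to $C_0\tau W_s$ is a convex combination of the variables $\lambda_\ell h_x^2/\omega_x$, with weights proportional to $\omega_x$; terms with $\omega_x=0$ vanish. By Jensen's inequality and \eqref{square}, its exponential moment is at most $e^{\lambda_\ell}$. Different lines are independent under $\nu_\rho$, so
\[
\log E_\rho\big[e^{C_0\tau W_s}\big]\le\sum_\ell\lambda_\ell\le C\tau n^{d-1}[G]^2.
\]
Together with \eqref{reduce}, this proves \eqref{quadratic}.
\end{proof}

\subsection{An exponential martingale}
For $H\in\mc C^1([0,T],\mc S)$, let $\|H\|_*=\max_{|k|\le3}[\partial_u^kH]$. Write $\nabla_{n,i}H(u)=n\{H(u+e_i/n)-H(u)\}$, and let $\Delta_n$ be the discrete Laplacian of mesh $1/n$. An exchange across $\{x,x+e_i\}$ changes $b_n\la\mu^n_s,H_s\ra=\theta_nA_s(H)$ by
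\[
z_{x,i}=\frac{\theta_n}n(\eta_x-\eta_{x+e_i})\nabla_{n,i}H_s(u_x).
\]
Define $D_s(H)=\theta_n(\partial_s+L_n)A_s(H)$ and $\Psi_s(H)=\sum_{x,i}c_{x,i}(e^{z_{x,i}}-1-z_{x,i})$. Then
\begin{equation}\label{dynkin}
M_t(H)=b_n\la\mu^n_t,H_t\ra-b_n\la\mu^n_0,H_0\ra-\int_0^tD_s(H)\,ds
\end{equation}
and $\exp\{M_t(H)-\int_0^t\Psi_s(H)\,ds\}$ are martingales. For compactly supported $H$ these are the Dynkin and exponential martingales of a local function \cite[Appendix 1]{KL}. The general case follows by a spatial cutoff, because for fixed $n$ all the series converge uniformly in $(s,\eta)$.

To compute the drift, use
\[
\eta_x(1-\eta_y)=\chi+(1-2\rho)\bar\eta_x+\rho(\eta_x-\eta_y)-\bar\eta_x\bar\eta_y
\]
and sum by parts. This gives
\begin{equation}\label{drift}
D_s(H)=\theta_nA_s\big((\partial_s+\mc L_n)H\big)-\frac\alpha d\,\theta_nn^{1-\beta}\sum_iQ^i_s(\nabla_{n,i}H),
\end{equation}
where
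\[
\mc L_nH=\frac{1+2\alpha\rho n^{-\beta}}{2d}\Delta_nH+\frac{v_n}n\sum_i(\nabla_{n,i}H-\partial_{u_i}H).
\]
The terms $\partial_{u_i}H$ come from the moving frame. By Taylor's formula,
\begin{equation}\label{taylor}
[\nabla_{n,i}H]\le C\|H\|_*,\qquad\big[\mc L_nH-\tfrac1{2d}\Delta H\big]\le C(n^{-1}+n^{-\beta})\|H\|_*.
\end{equation}

If $\|H\|_*\le n/\theta_n$, then $|z_{x,i}|\le1$, and therefore
\begin{equation}\label{psibound}
0\le\Psi_s(H)\le Cb_n\|H\|_*^2.
\end{equation}
For fixed $H$, we have more precisely $\Psi_s(H)=\frac{n^2}{4d}\sum_{x,i}z_{x,i}^2+o(b_n)$. Since $(\eta_x-\eta_y)^2=2\chi+(1-2\rho)(\bar\eta_x+\bar\eta_y)-2\bar\eta_x\bar\eta_y$, this becomes
\begin{equation}\label{psi}
\Psi_s(H)=\frac{b_n\chi}{2d}\|\nabla H_s\|_{L^2}^2
+\frac{\theta_n^2}{2d}\sum_i\Big\{(1-2\rho)A_s\big((\partial_{u_i}H)^2\big)-Q^i_s\big((\partial_{u_i}H)^2\big)\Big\}+o(b_n).
\end{equation}
The errors are uniform in $(s,\eta)$.

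For $w=(\phi,H)\in\mc S\times\mc C^1([0,T],\mc S)$, put
\[
X_w(\mu)=\la\mu_0,\phi\ra+l(\mu,H),\qquad
q(w)=\frac\chi2\|\phi\|_{L^2}^2+\frac\chi{2d}\int_0^T\|\nabla H_s\|_{L^2}^2\,ds.
\]
With $\mc W=\mc C_c^\infty(\R^d)\times\mc C_c^{1,\infty}$, the definition of the rate function reads
\begin{equation}\label{legendre}
\mc Q(\mu)=\sup_{w\in\mc W}\{X_w(\mu)-q(w)\}.
\end{equation}

\begin{proposition}\label{prop:laplace}
For every $w\in\mc S\times\mc C^1([0,T],\mc S)$,
\[
\lim_{n\to\infty}b_n^{-1}\log\E\,e^{b_nX_w(\mu^n)}=q(w).
\]
\end{proposition}

\begin{proof}
By independence and $\theta_n\to0$,
\[
\log\E\,e^{b_n\la\mu^n_0,\phi\ra}=\sum_x\log E_\rho\big[e^{\theta_n\phi(x/n)\bar\eta_x}\big]=\frac{b_n\chi}2\|\phi\|_{L^2}^2+o(b_n).
\]
Inserting the exponential martingale at time $T$ does not change this expectation. By \eqref{drift}, \eqref{taylor} and \eqref{psi}, we obtain
\begin{equation}\label{identity}
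\E\,e^{b_nX_w(\mu^n)+R_n(w)}=e^{b_nq(w)},
\end{equation}
where $R_n(w)$ is the sum of a term that is uniformly $o(b_n)$ and a fixed number of integrals of two kinds:
\[
\int_0^TA_s(G^n)\,ds\ \text{ with }[G^n]=o(\theta_n),\qquad
\int_0^TQ^i_s(G^n)\,ds\ \text{ with }[G^n]=O(\theta_nn^{1-\beta}+\theta_n^2).
\]
For the first kind, $n^d[G^n]^2=o(b_n)$. For the second, \eqref{scales} gives $[G^n]\to0$ and $n^{d-1}[G^n]^2=o(b_n)$. Proposition \ref{prop:key} and H\"older's inequality thus show that
\[
\E\,e^{\lambda R_n(w)}\le e^{o(b_n)}\qquad\text{for every fixed }\lambda\in\R.
\]
Fix $p>1$. Applying \eqref{identity} to $pw$ and to $w/p$, and using H\"older's inequality again, we find
\begin{align*}
\E\,e^{b_nX_w(\mu^n)}&\le\big(\E\,e^{b_nX_{pw}(\mu^n)+R_n(pw)}\big)^{1/p}e^{o(b_n)}=e^{b_np\,q(w)+o(b_n)},\\
e^{b_nq(w)/p^2}&=\E\,e^{b_nX_w(\mu^n)/p+R_n(w/p)}\le\big(\E\,e^{b_nX_w(\mu^n)}\big)^{1/p}e^{o(b_n)}.
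\end{align*}
Let $n\to\infty$ and then $p\downarrow1$.
\end{proof}

\subsection{Exponential tightness}
We start with a form of Kolmogorov's dyadic chaining.

\begin{lemma}\label{lem:chain}
Let $Z$ be a continuous process on $J=[s,s+\delta]$. Suppose that $\E\exp\{|Z_{t'}-Z_t|/\sqrt{t'-t}\}\le\Theta$ for all $t<t'$ in $J$. Then
\[
\E\exp\Big\{\frac1{4\sqrt\delta}\sup_{t\in J}|Z_t-Z_s|\Big\}\le C\Theta.
\]
\end{lemma}

\begin{proof}
Let $Y_k$ be the maximum of $|Z_{t'}-Z_t|/\sqrt{t'-t}$ over the $2^k$ dyadic subintervals $[t,t']$ of $J$ of generation $k\ge0$. Then $\E e^{Y_k}\le2^k\Theta$ and $\sup_J|Z_t-Z_s|\le\sqrt\delta\sum_k2^{-k/2}Y_k$. The weights $p_k=(1-2^{-1/2})2^{-k/2}$ sum to one and exceed $2^{-k/2}/4$. By H\"older's inequality, the expectation is at most $\prod_k(2^k\Theta)^{p_k}=C\Theta$.
\end{proof}

\begin{lemma}\label{lem:modulus}
For each $\delta\in(0,T]$ there is $n_0$ such that, for all $n\ge n_0$ and all $H\in\mc S$ with $\|H\|_*\le1$,
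\begin{equation}\label{modulus}
\E\,e^{b_n|\la\mu^n_s,H\ra|}\le e^{Cb_n},\qquad
\E\exp\Big\{\frac{cb_n}{\sqrt\delta}\sup_{s\le t\le s+\delta}|\la\mu^n_t-\mu^n_s,H\ra|\Big\}\le e^{Cb_n}.
\end{equation}
Here $s\in[0,T]$ in the first bound and $s\in[0,T-\delta]$ in the second.
\end{lemma}

\begin{proof}
Constant factors can be absorbed in $e^{Cb_n}$, since $b_n\to\infty$. The first bound follows from Hoeffding's inequality and \eqref{sums}. For the second, the Cauchy--Schwarz inequality lets us treat the martingale and the drift in \eqref{dynkin} separately.

The exponential martingales of $\pm2H/\sqrt\delta$ and \eqref{psibound} give, for large $n$,
\[
\E\exp\big\{2|M_{s+\delta}(H)-M_s(H)|/\sqrt\delta\big\}\le e^{Cb_n}.
\]
Doob's $L^2$ inequality for the submartingale $\exp\{|M_t(H)-M_s(H)|/\sqrt\delta\}$ then bounds the supremum.

For the drift, let $Z_t=\int_0^tD_r(H)\,dr$. Apply Proposition \ref{prop:key} on $[t,t']$ to the $d+1$ terms of \eqref{drift}, each multiplied by $\pm(d+1)/\sqrt{t'-t}$. For the quadratic terms, $\tau[G]^2\le C(\theta_nn^{1-\beta})^2\to0$, uniformly in $t,t',H$. Hence, by H\"older's inequality and for large $n$,
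\[
\E\exp\big\{|Z_{t'}-Z_t|/\sqrt{t'-t}\big\}\le2e^{Cb_n(1+n^{1-2\beta})}\qquad\text{for all }t<t'.
\]
Lemma \ref{lem:chain} finishes the proof.
\end{proof}

To pass from test functions to distributions we use a basis, in the spirit of \cite{Mit}. List the Hermite functions on $\R^d$ by nondecreasing degree. Expansion in this basis is a topological isomorphism from $\mc S$ onto the rapidly decreasing sequences, and identifies $\mc S'$ with the polynomially bounded sequences \cite[Appendix to Section V.3]{RS}. In particular, the norm $\|\cdot\|_*$ of the $j$-th Hermite function grows at most polynomially in $j$. Let $\psi_j$ be that function divided by this norm, and define
\[
\mc N(\xi)=\sum_{j\ge1}\frac{|\la\xi,\psi_j\ra|}{j(j+1)},\qquad
\|\xi\|_\B=\sum_{j\ge1}\frac{|\la\xi,\psi_j\ra|}{j^2(j+1)},\qquad
\B=\{\xi\in\mc S':\|\xi\|_\B<\infty\}.
\]
Then $\B$ is isometric to $\ell^1$ and is continuously embedded in $\mc S'$. The sets $\{\mc N\le R\}$ are compact in $\B$.

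The space $\mc D_\B=\mc D([0,T],\B)$ is continuously embedded in $\mc D([0,T],\mc S')$. We equip it with the usual complete separable Skorokhod metric, which is bounded by the uniform distance. The paths of $\mu^n$ lie in $\mc D_\B$, because the coordinates $\la\mu^n_t,\psi_j\ra$ are c\`adl\`ag and, for fixed $n$, bounded uniformly in $j$ and $t$.

\begin{proposition}\label{prop:tight}
For every $\Lambda>0$ there is a compact set $K\subset\mc D_\B$ such that $\P(\mu^n\notin K)\le2e^{-\Lambda b_n}$ for all large $n$.
\end{proposition}

\begin{proof}
The weights $1/(j(j+1))$ sum to one. By Jensen's inequality, \eqref{modulus} therefore holds with $\mc N(\cdot)$ in place of $|\la\cdot,H\ra|$. Take $\delta=T/k$ with $k$ an integer. Let $K_{k,R}$ be the compact set of step paths $t\mapsto\xi_{\lfloor t/\delta\rfloor}$ with $\mc N(\xi_0),\dots,\mc N(\xi_k)\le R$. Comparing $\mu^n$ with $t\mapsto\mu^n_{\delta\lfloor t/\delta\rfloor}$ and using $\|\cdot\|_\B\le\mc N$, we get, for large $n$,
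\[
\P\big(\dist(\mu^n,K_{k,R})>\varepsilon\big)\le(k+1)e^{(C-R)b_n}+ke^{(C-c\varepsilon/\sqrt\delta)b_n}.
\]

We finish by a standard argument, cf.\ \cite[Chapter 3]{FK}. For each $j\ge1$, large values of $k$ and $R$ give a compact set $K_j$ with
\[
\P\big(\dist(\mu^n,K_j)>1/j\big)\le e^{-j\Lambda b_n}
\]
for all large $n$. Each single law on $\mc D_\B$ is tight, so we can enlarge $K_j$ to make this hold for every $n$. The set $K=\bigcap_j\{\dist(\cdot,K_j)\le1/j\}$ is closed and totally bounded, hence compact. Summing over $j$ gives the bound.
\end{proof}

\subsection{Proof of the upper bound}
Each $X_w$ is continuous on $\mc D_\B$. Indeed, a convergent sequence of paths is uniformly bounded in $\B$, and converges at times $0$ and $T$ and at almost every other time.

Let $F$ be closed. We may assume that $\inf_F\mc Q>0$. Take $0<\Lambda<\inf_F\mc Q$, and let $K$ be given by Proposition \ref{prop:tight}. By \eqref{legendre}, the open sets $\{X_w-q(w)>\Lambda\}$, $w\in\mc W$, cover the compact set $F\cap K$, so finitely many of them do. By Markov's inequality and Proposition \ref{prop:laplace}, each has probability at most $e^{-\Lambda b_n+o(b_n)}$. Hence $\P(\mu^n\in F)\le e^{-\Lambda b_n+o(b_n)}$. Letting $\Lambda\uparrow\inf_F\mc Q$ proves \eqref{upper}.\qed

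\section{Proof of Theorem \ref{thm:main}: lower bound}\label{sec:lower}

We use the following case of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}. Let $Z_n$ be random vectors in $\R^k$. Suppose that $\Phi(\lambda)=\lim_nb_n^{-1}\log\E e^{b_n\lambda\cdot Z_n}$ exists and is finite and differentiable on $\R^k$. Then, for every open set $U$ and every $z\in U$,
\begin{equation}\label{GE}
\liminf_{n\to\infty}b_n^{-1}\log\P(Z_n\in U)\ge-\sup_{\lambda\in\R^k}\{\lambda\cdot z-\Phi(\lambda)\}.
\end{equation}
The reduction to finite dimensions relies on uniqueness for the heat equation. Write $P_t=e^{t\Delta/(2d)}$.

\begin{lemma}\label{lem:separate}
The functionals $X_w$, $w\in\mc W$, separate the points of $\mc D([0,T],\mc S')$.
\end{lemma}

\begin{proof}
By linearity, it suffices to show that $\mu=0$ if $X_w(\mu)=0$ for all $w\in\mc W$. In that case $\mu_0=0$, and $l(\mu,H)=0$ for $H\in\mc C_c^{1,\infty}$. The family $\{\mu_s\}_{s\le T}$ is pointwise bounded on $\mc S$, hence equicontinuous by the Banach--Steinhaus theorem. A spatial cutoff therefore gives $l(\mu,H)=0$ for all $H\in\mc C^1([0,T],\mc S)$. For $\varphi\in\mc S$ and continuous $\kappa:[0,T]\to\R$, take
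\begin{equation}\label{backward}
H_s=\int_s^T\kappa_t\,P_{t-s}\varphi\,dt,\qquad\text{so that}\quad H_T=0,\quad(\partial_s+\tfrac1{2d}\Delta)H_s=-\kappa_s\varphi.
\end{equation}
Then $\int_0^T\kappa_s\la\mu_s,\varphi\ra\,ds=0$. By right continuity, $\mu_s=0$ for $s<T$. Finally, the choice $H_s\equiv\varphi$ gives $\mu_T=0$.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{lower}]
Let $\mu\in O$ with $\mc Q(\mu)<\infty$. Choose $\Lambda>\mc Q(\mu)$, and let $K$ be given by Proposition \ref{prop:tight}. The set $K\setminus O$ is compact in $\mc D_\B$ and does not contain $\mu$. By Lemma \ref{lem:separate} and linearity in $w$, it is covered by the open sets $\{|X_w-X_w(\mu)|>1\}$, $w\in\mc W$. Let $w_1,\dots,w_k$ give a finite subcover, and put
\[
Z_n=\big(X_{w_j}(\mu^n)\big)_{j\le k},\qquad z=\big(X_{w_j}(\mu)\big)_{j\le k}.
\]
If $\mu^n\in K$ and $|Z_n-z|_\infty<1$, then $\mu^n\in O$. Thus, for large $n$,
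\begin{equation}\label{finite}
\P(\mu^n\in O)\ge\P(|Z_n-z|_\infty<1)-2e^{-\Lambda b_n}.
\end{equation}
By Proposition \ref{prop:laplace}, \eqref{GE} applies with the quadratic form $\Phi(\lambda)=q(w)$, where $w=\sum_j\lambda_jw_j$. Moreover,
\[
\lambda\cdot z-\Phi(\lambda)=X_w(\mu)-q(w)\le\mc Q(\mu).
\]
So the first term on the right of \eqref{finite} is at least $e^{-b_n\mc Q(\mu)-o(b_n)}$. The second is negligible in comparison, since $\Lambda>\mc Q(\mu)$. Optimizing over $\mu\in O$ proves \eqref{lower} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:occ}}\label{sec:occ}

Here $d=1$, and constants may also depend on $f$ and on the fixed test functions. The hypothesis on $\beta$ and $\rho$ ensures that $v_n/n\to0$. Fix a smooth probability density $\varphi$ supported in $(0,1)$. For $0<\varepsilon\le1$, put $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$ and
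\[
Y^{n,\varepsilon}_t=\Gamma^n_t(f)-\tilde f'(\rho)\int_0^t\la\mu^n_s,\varphi_\varepsilon\ra\,ds.
\]

\begin{lemma}\label{lem:local}
For every local function $f$ and every $\lambda\in\R$,
\[
\limsup_{n\to\infty}\sup_{0\le s<t\le T}b_n^{-1}\log\E\exp\Big\{\lambda b_n\frac{Y^{n,\varepsilon}_t-Y^{n,\varepsilon}_s}{\sqrt{t-s}}\Big\}\le C\lambda^2\varepsilon.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, bounds of this form are preserved under linear combinations. We may therefore take $f=\prod_{x\in I}\bar\eta_x$, with $I$ finite and nonempty. Note that $b_n\Gamma^n_t(f)=a_n\int_0^tf\,ds$. Define
\[
p_y=\int_{(y-1)/n}^{y/n}\varphi_\varepsilon(u)\,du,\qquad\bar\eta_x^\pm=\sum_{y\ge1}p_y\bar\eta_{x\pm y}.
\]
Then $\bar\eta_x-\bar\eta^+_x=\sum_{0\le z<\varepsilon n}\pi_z(\eta_{x+z}-\eta_{x+z+1})$, with $\pi_z=\sum_{y>z}p_y\in[0,1]$. If $|h|\le1$ and $h$ depends only on finitely many sites to the left of $x$, Lemma \ref{lem:fk} gives
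\[
\log\E\exp\Big\{\frac{\lambda a_n}{\sqrt{t-s}}\int_s^th\,(\bar\eta_x-\bar\eta_x^+)\,dr\Big\}\le\frac{\lambda^2a_n^2}{n^2}(\varepsilon n+1)=\lambda^2b_n\Big(\varepsilon+\frac1n\Big).
\]
The same holds with left and right exchanged. So we may replace the rightmost factor $\bar\eta_x$ of $f$ by $\bar\eta_x^+$. If $|I|\ge2$, we may then replace the leftmost factor $\bar\eta_{x'}$ by $\bar\eta_{x'}^-$.

If $I=\{x\}$, then $\tilde f'(\rho)=1$. What remains is $a_n\bar\eta^+_x-b_n\la\mu^n_s,\varphi_\varepsilon\ra=\theta_nA_s(G^n)$, where
\[
G^n_s(u)=\int_0^1\varphi_\varepsilon\Big(u+\frac{v_ns-x-r}n\Big)dr-\varphi_\varepsilon(u).
\]
Since $[G^n]\to0$, this term contributes $o(b_n)$ by \eqref{linear}.

If $|I|\ge2$, then $\tilde f'(\rho)=0$. The remaining product is bounded in absolute value by $(\bar\eta^-_{x'})^2+(\bar\eta^+_x)^2$. These two squares are independent under $\nu_\rho$, and $a_n\sum_yp_y^2\le C\theta_n/\varepsilon\to0$. By \eqref{jensen} and \eqref{square}, this term contributes $O(1)$.
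\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:occ}]
The deduction of \eqref{upper} and \eqref{lower} used three facts: exponential tightness, a vector space of continuous linear functionals that separates points, and a quadratic limit for their logarithmic Laplace transforms. We check these for $\Gamma^n(f)$ on the closed subspace $\mc C_0$ of continuous paths starting from zero.

Lemma \ref{lem:local} with $\varepsilon=1$ and \eqref{linear} give, for large $n$ and all $s<t$,
\begin{equation}\label{increment}
\E\exp\big\{b_n|\Gamma^n_t(f)-\Gamma^n_s(f)|/\sqrt{t-s}\big\}\le e^{Cb_n}.
\end{equation}
Exponential tightness follows from Lemma \ref{lem:chain} and the proof of Proposition \ref{prop:tight}, with piecewise linear paths in place of step paths.

For $\kappa\in\mc C^1([0,T])$, put $X_\kappa(\gamma)=\kappa_T\gamma_T-\int_0^T\kappa'_t\gamma_t\,dt$. These functionals are continuous and separate the points of $\mc C_0$. Let $H$ be given by \eqref{backward} with $\varphi_\varepsilon$ in place of $\varphi$, and let $w_\varepsilon=(H_0,H)$. Then
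\[
X_\kappa(\Gamma^n(f))=\tilde f'(\rho)X_{w_\varepsilon}(\mu^n)+X_\kappa(Y^{n,\varepsilon}).
\]
By Jensen's inequality and Lemma \ref{lem:local} with $s=0$,
\[
\limsup_{n\to\infty}b_n^{-1}\log\E\,e^{\lambda b_nX_\kappa(Y^{n,\varepsilon})}\le C\lambda^2\varepsilon.
\]
Integrating $\frac d{ds}\|H_s\|_{L^2}^2=\|\nabla H_s\|_{L^2}^2-2\kappa_s\la H_s,\varphi_\varepsilon\ra$ over $[0,T]$, we obtain
\[
q(w_\varepsilon)=\frac\chi2\int_0^T\!\!\int_0^T\kappa_s\kappa_t\la P_{|t-s|}\varphi_\varepsilon,\varphi_\varepsilon\ra\,ds\,dt
\ \xrightarrow[\varepsilon\to0]{}\ \frac\chi2\int_0^T\!\!\int_0^T\frac{\kappa_s\kappa_t}{\sqrt{2\pi|t-s|}}\,ds\,dt,
\]
by dominated convergence. Since $\operatorname{Var}X_\kappa(B^{3/4})=\frac38\iint\kappa_s\kappa_t|t-s|^{-1/2}\,ds\,dt$, the limit equals $\frac{\sigma^2}2\operatorname{Var}X_\kappa(B^{3/4})$. Now apply Proposition \ref{prop:laplace}, and use H\"older's inequality as at the end of its proof. Letting $n\to\infty$, $\varepsilon\to0$ and $p\downarrow1$, in this order, gives
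\[
\lim_{n\to\infty}b_n^{-1}\log\E\,e^{b_nX_\kappa(\Gamma^n(f))}=\tfrac12\sigma^2\tilde f'(\rho)^2\operatorname{Var}X_\kappa(B^{3/4}).
\]

Thus $\Gamma^n(f)$ satisfies the MDP, and its rate function is the Legendre transform of this quadratic form. The Gaussian processes $\sigma\tilde f'(\rho)b_n^{-1/2}B^{3/4}$ also satisfy \eqref{increment} and have the same Laplace limits, so they have the same rate function. By Schilder's theorem and uniqueness of rate functions, it equals $I_{\rm path}/(\sigma\tilde f'(\rho))^2$.
\end{proof}

\end{document}
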